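\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Trapped surfaces in expanding spacetimes]{Trapped surfaces in expanding spacetimes with compact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

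\subjclass[2020]{35J60, 53C21, 53C50, 83C05, 83C57}
\keywords{Lorentzian manifold, trapped surface, CMC foliation, $U(1)$ symmetry, Jang equation, general relativity}

\begin{abstract}
We consider globally hyperbolic vacuum spacetimes of dimension four which have a compact Cauchy hypersurface of positive mean curvature, and prove that every closed future trapped surface in any spacelike Cauchy hypersurface is enclosed by spheres in a region without aspherical summands. If the Cauchy hypersurfaces are aspherical, the surface lies in a ball, and if in addition there is a circle symmetry, no such surface exists. This proves, in a stronger form, a conjecture of Rendall from 1996. For a single initial data set only the dominant energy condition is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed universe which expands forever should collapse only locally, by forming black holes, and local collapse should be impossible if the spacetime is homogeneous along circles. This expectation is the reason why large data global existence is considered plausible for the vacuum equations with one spacelike Killing field.

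Rendall \cite{Re} made it precise. Consider expanding vacuum data of constant mean curvature (CMC) on a closed $3$-manifold $\Si$ which has no metric of positive scalar curvature, and suppose that the data have a Killing field without zeros. His Conjecture~2 says that the maximal development is foliated by CMC hypersurfaces and is future complete. By Penrose's singularity theorem this implies his Conjecture~3, which he proposed as the place to look for a counterexample:

\smallskip
\emph{The data contain no future trapped surface whose inverse image in a non-compact covering of $\Si$ has compact components. In particular, they contain no future trapped sphere.}
\smallskip

\noindent In \cite{Re} the expansion is a standing convention. It cannot be omitted, since large spheres in a contracting Kasner spacetime are trapped.

The conjecture holds whenever future completeness is known, e.g., for the small data of Choquet-Bruhat and Moncrief \cite{CBM}, but to our knowledge it has remained open in general. There are non-existence theorems for trapped surfaces or horizons in cylindrical symmetry \cite{BCM}, in $2+1$ dimensions \cite{Ida,GSW} and for translational symmetry \cite{Go}. These, like the initial data versions of topological censorship \cite{EGP,ADGP}, start from an asymptotic region or from a given outer horizon. On a closed manifold neither is available, and positive mean curvature of $\Si$ does not provide an untrapped surface which could serve as an outer barrier. In the closed case, Galloway and Ling \cite{GL} relate topology and singularities under the stronger hypothesis that the hypersurface expands in all directions. Kleban and Senatore \cite{KS} and Gl\"ockle \cite{Gl}, see also \cite{AG}, showed that the topology can prevent a \emph{global} transition from expansion to contraction.

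In this paper we prove Rendall's Conjecture~3. We need neither the vacuum equations, nor constant mean curvature, nor the condition on the covering. In the vacuum case the conclusion also extends to all other spacelike Cauchy hypersurfaces of the development.

The proof uses the regularized Jang equation
\begin{equation}
\Theta(f)=\e f
\end{equation}
of Schoen and Yau \cite{SY1} for a small but fixed $\e>0$. If the dominant energy condition is strict, the regions where $\e f$ is positive resp.\ negative are separated by spheres. Hence each aspherical summand of $\Si$ acquires a sign, which cannot change along a path of such data. Given a trapped surface $S$, we then deform the second fundamental form near $S$ without violating the energy condition, until a barrier forces $\e f$ to be negative on $S$. Thus $S$ is cut off by spheres from all summands of positive sign. A second barrier, in an open covering of $\Si$, shows that a family of trapped surfaces cannot sweep out an essential loop, whereas a circle symmetry would produce such a family.

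The precise results are the following; the terminology is explained in Section~\ref{S:2}.

\begin{thm}\label{T:A}
Let $(g,k)$ be initial data on a closed aspherical $3$-manifold which satisfy the dominant energy condition and are invariant under a nontrivial circle action. If $\tr k\ge0$, then there is no closed future trapped surface. Without any assumption on $\tr k$, the data cannot contain both a closed future trapped and a closed past trapped surface.
\end{thm}

\begin{thm}\label{T:B}
Let $(g,k)$ be initial data on a closed oriented $3$-manifold $\Si$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The data satisfy the dominant energy condition and $\tr k\ge0$.
\item[(ii)] $\Si$ is a spacelike Cauchy hypersurface in a spacetime which satisfies Assumption~\ref{A:N}, e.g., a vacuum spacetime, and which contains some Cauchy hypersurface of positive mean curvature.
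\end{enumerate}
Then every closed future trapped surface in $\Si$ lies in a domain bounded by spheres which, when these are capped by balls, becomes a connected sum of spherical space forms and copies of $S^2\times S^1$. If $\Si$ is aspherical, the surface lies in a ball.
\end{thm}

\begin{thm}\label{T:C}
Let $N$ satisfy Assumption~\ref{A:N} and have aspherical Cauchy hypersurfaces. Then the following holds for at least one time orientation, and for the given one if some Cauchy hypersurface has positive mean curvature.

Let $S$ be a closed future trapped surface which lies in a spacelike Cauchy hypersurface, or for which the image of $\pi_1(S)$ has infinite index in $\pi_1(N)$. Then $S$ is null-homotopic. If $N$ admits a nontrivial isometric circle action which preserves a Cauchy hypersurface, then no such $S$ exists.
\end{thm}

Rendall's conjecture is deduced in Corollary~\ref{C:Re}. Without symmetry trapped spheres do occur, e.g., if a Schwarzschild black hole is inserted into a toroidal Friedmann universe, cf.\ \cite{IR}. We do not prove future completeness, so Conjecture~2 of \cite{Re} remains open.

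\section{Notations, assumptions and definitions}\label{S:2}

All manifolds and tensors are smooth, and spaces of tensors carry the $C^\infty$-topology. $\Si$ is a closed connected $3$-manifold. We assume it to be oriented; Theorem~\ref{T:A} reduces to this case by passing to the orientation covering. Coverings are connected, and lifted objects keep their names.

\emph{Initial data} $\mathcal D=(g,k)$ consist of a Riemannian metric and a symmetric $2$-tensor. For a spacelike hypersurface in a spacetime, $k(X,Y)=\langle\nabla_X\nu,Y\rangle$, where $\nu$ is the \emph{future} directed unit normal. Thus the mean curvature $\tr k$ is positive in an expanding universe; this sign is opposite to the one in \cite{Re}. Put
\begin{equation}
\mu=\tfrac12\bigl(R+(\tr k)^2-\abs k^2\bigr),\qquad J=\dv k-d\tr k.
\end{equation}
The \emph{dominant energy condition} is $\mu\ge\abs J$. We call $\mathcal D$ \emph{strict} if $\mu>\abs J$ everywhere.

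A surface $S$ in $\Si$ with unit normal $e$ has mean curvature $H=\dv_Se$ and null expansion
\begin{equation}
\theta(e)=\tr_Sk+H.
\end{equation}
Closed surfaces are connected and immersed, and they may be one-sided. $S$ is \emph{future trapped} if $\theta(\pm e)<0$, i.e., if
\begin{equation}
\tr_Sk+\abs H<0,
\end{equation}
and \emph{past trapped} if it is future trapped for $(g,-k)$. A spacelike surface in a spacetime is future trapped if both future null expansions are negative.

\begin{assumption}\label{A:N}
$N$ is a globally hyperbolic spacetime of dimension four with closed oriented Cauchy hypersurfaces, and its Einstein tensor satisfies the dominant energy condition. Moreover, either $N$ is Ricci flat, or every spacelike Cauchy hypersurface contains a point where $\mu>\abs J$.
\end{assumption}

Apart from the vacuum case, this only excludes matter which is pure radiation along an entire Cauchy hypersurface. A positive cosmological constant is allowed.

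A \emph{surface subgroup} is a subgroup $\Gamma\subset\pi_1(\Si)$ isomorphic to the fundamental group of a closed orientable surface of positive genus. An open set $V\subset\Si$ \emph{carries} $\Gamma$ if $\Gamma$ is conjugate into the image of the fundamental group of some component of $V$. A \emph{spherical domain} is an open set which is bounded by finitely many, possibly zero, disjoint embedded spheres and lies on one side of each.

We shall use four facts from topology, cf.\ \cite{AFW}.

\begin{enumerate}
\item[(T1)] Let $\mathcal S\subset\Si$ be a finite union of disjoint embedded spheres. The fundamental groups of the components of $\Si\setminus\mathcal S$ inject into $\pi_1(\Si)$, and each surface subgroup is carried by exactly one component. Indeed, it acts with trivial edge stabilizers on the tree dual to the lifted spheres, and it is neither cyclic nor a free product, so it fixes exactly one vertex.
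\item[(T2)] If $\Si$ is aspherical, then $\pi_1(\Si)$ is torsion free, is not virtually cyclic, and contains a surface subgroup. If $\pi_1(\Si)$ contains no surface subgroup, then $\Si$ is a connected sum of spherical space forms and copies of $S^2\times S^1$. This follows from geometrization and \cite{KM}.
\item[(T3)] Let $X$ be a covering of an aspherical $\Si$. Each member of a finite family of disjoint embedded spheres in $X$ bounds a ball. The maximal ones among these balls are disjoint, and their complement is connected and has the same fundamental group as $X$.
\item[(T4)] For a nontrivial circle action on an aspherical $\Si$, the orbit map represents a central element of infinite order in $\pi_1(\Si)$, see \cite{CR}.
\end{enumerate}

\begin{definition}
A subset of $\Si$ is \emph{enclosed} if it lies in a spherical domain which carries no surface subgroup.
\end{definition}

\begin{rem}\label{R:enc}
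By (T1) and (T2), each component of such a domain has the form described in Theorem~\ref{T:B}. If $\Si$ is aspherical, then, by (T2) and (T3), an enclosed set lies in a finite union of disjoint closed balls.
\end{rem}

\section{Existence of a solution of the regularized Jang equation}\label{S:3}

For a function $f$ define
\begin{equation}
v=(1+\abs{Df}^2)^{-1/2},\qquad \bar g=g+df^2,\qquad \bar g^{ij}=g^{ij}-v^2f^if^j
\end{equation}
and
\begin{equation}
\Theta(f)=\bar g^{ij}(vf_{ij}+k_{ij}),
\end{equation}
where indices denote covariant derivatives with respect to $g$. This is the null expansion of the graph of $f$ in $(\Si\times\R,g+dt^2,k)$ with respect to the normal $\bar e=v(Df,-1)$. We consider the equation
\begin{equation}\label{E:J}
\Theta(f)=\e f,\qquad\e>0,
\end{equation}
and always write $u=\e f$. Note that
\begin{equation}\label{E:comp}
\Theta(f)\le\Theta(\psi)\qquad\text{at a local maximum of }f-\psi.
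\end{equation}

The first lemma goes back to \cite{SY1}.

\begin{lem}\label{L:apriori}
Let $f$ solve \eqref{E:J}. Then $u\le\tr k$ at a maximum of $f$ and $u\ge\tr k$ at a minimum. At a maximum of $\abs{Df}$ we have $\e\abs{Df}\le c$, where $c$ only depends on bounds for the curvature of $g$ and for $Dk$.
\end{lem}

\begin{proof}
The first claim is \eqref{E:comp} with constant $\psi$, and its reverse. At a maximum of $\abs{Df}$ we have $f_{il}f^l=0$ and $\bar g^{ij}f_{lij}f^l\le0$. Differentiating \eqref{E:J} in the direction $Df$ and using the Ricci identities we obtain there
\begin{equation}
\e\abs{Df}^2=v\bar g^{ij}f_{ijl}f^l+\bar g^{ij}k_{ij;l}f^l\le cv\abs{Df}^2+c\abs{Df}\le2c\abs{Df}.\qedhere
\end{equation}
\end{proof}

\begin{thm}\label{T:exist}
Let $f$ solve \eqref{E:J} on $\Si$ for the data $(g,k)$. Let $X$ be a covering of $\Si$ and let $\hat k$ be a symmetric tensor on $X$ which equals $k$ outside a compact set. Then \eqref{E:J} has a smooth solution $\hat f$ on $X$ for the data $(g,\hat k)$ such that $\hat f-f$ tends to zero at infinity.
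\end{thm}

\begin{proof}
Let $E^{l,\alpha}$ be the space of functions in $C^{l,\alpha}(X)$ whose norm on unit balls tends to zero at infinity. If $X$ is compact, all conditions at infinity are void. Since $X$ has bounded geometry, there is a smooth proper function $\rho\ge0$ with bounded first and second derivatives.

Let $\mathcal L=a^{ij}D_iD_j+b^iD_i$ be uniformly elliptic with coefficients bounded in $C^{0,\alpha}$. For small $\gamma>0$
\begin{equation}
(\mathcal L-\e)e^{-\gamma\rho}\le-\tfrac\e2e^{-\gamma\rho}.
\end{equation}
We use $e^{-\gamma\rho}$ as a barrier at infinity, cf.\ \cite[Lemma 6.1]{Ge} for a decay estimate of this kind. If $z$ tends to zero at infinity, or vanishes on the boundary of a bounded domain, the maximum principle yields
\begin{equation}\label{E:decay}
\abs{(\mathcal L-\e)z}\le c_1+c_2e^{-\gamma\rho}\quad\Longrightarrow\quad\e\abs z\le c_1+2c_2e^{-\gamma\rho}.
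\end{equation}
Solving Dirichlet problems on an exhaustion of $X$, and using \eqref{E:decay} and the Schauder estimates, we see that $\mathcal L-\e$ is an isomorphism from $E^{2,\alpha}$ onto $E^{0,\alpha}$.

Now consider the set of $\sigma\in[0,1]$ for which \eqref{E:J}, with the tensor $k+\sigma(\hat k-k)$, has a solution $f+z$ with $z\in E^{2,\alpha}$. It contains $0$, and it is open because the linearized operator has the form $\mathcal L-\e$.

The suprema of $\abs{f+z}$ and $\abs{D(f+z)}$ are either attained or bounded by those of $\abs f$ and $\abs{Df}$. By Lemma~\ref{L:apriori} they are bounded independently of $\sigma$. The equation is then uniformly elliptic, and \cite[Theorem 13.6]{GT} and the Schauder estimates give uniform bounds for all derivatives. Subtracting the equation for $f$ we find that $(\mathcal L-\e)z$ is bounded and has fixed compact support, for an operator $\mathcal L$ with uniform bounds. Hence $\abs z\le ce^{-\gamma\rho}$ by \eqref{E:decay}, and the derivatives of $z$ decay uniformly by interpolation. So the set is also closed.
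\end{proof}

\begin{cor}\label{C:closed}
For any data on $\Si$ the equation \eqref{E:J} has a unique solution. It depends continuously on $(\mathcal D,\e)$, and $u\ge\min\tr k$. If $k$ is replaced by $-k$, then $u$ is replaced by $-u$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:exist} with $X=\Si$, starting from the solution $0$ for the data $(g,0)$. Uniqueness follows from \eqref{E:comp}, and continuity from the implicit function theorem.
\end{proof}

The energy condition enters through the following form of the Schoen--Yau inequality \cite{SY1}. Barred quantities refer to $\bar g$.

\begin{lem}\label{L:SY}
If $f$ solves \eqref{E:J}, then $\abs{\bar Df}_{\bar g}<1$ and there is a vector field $Y$ such that
\begin{equation}\label{E:SY}
\bar R\ge2(\mu-\abs J)-2\abs u\abs{\tr k}+2\abs Y^2_{\bar g}-2\,\overline{\dv}\,Y.
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear. The product $\Si\times\R$ has the same $\mu$ and $J$ as $\Si$. Under a variation $\varphi\bar e$ the null expansion $\theta$ of the graph changes by
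\begin{equation}
\begin{aligned}
&-\bar\Delta\varphi+2\langle W,\bar D\varphi\rangle\\
&+\bigl(\tfrac12\bar R-\mu-J(\bar e)-\tfrac12\abs\chi^2+\overline{\dv}\,W-\abs W^2+\theta\tr k-\tfrac12\theta^2\bigr)\varphi,
\end{aligned}
\end{equation}
where $\chi$ is the null second fundamental form and $W$ is dual to the tangential part of $k(\bar e,\cdot)$, see \cite{AMS,AEM}. We have $v\bar e=-\pa_t+\bar Df$. Vertical translations do not change $\theta=\e f$, hence for $\varphi=v$ this variation equals $\e\abs{\bar Df}^2\ge0$. Dividing by $v$ and setting $Y=W-\bar D\log v$ we infer
\begin{equation}
\tfrac12\bar R+\overline{\dv}\,Y-\abs Y^2\ge\mu+J(\bar e)-u\tr k.\qedhere
\end{equation}
\end{proof}

\section{The sign of strict initial data}\label{S:4}

Let $\mathcal D$ be strict and put
\begin{equation}
m=\min(\mu-\abs J),\qquad L=2\pi/\sqrt m.
\end{equation}
We call a pair of positive numbers $(\de,\e)$ \emph{admissible} if
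\begin{equation}
16\,\de\max\abs{\tr k}<m\qquad\text{and}\qquad\e L<\de.
\end{equation}
This is an open condition on $(\mathcal D,\de,\e)$, and for fixed $\mathcal D$ the admissible pairs form a convex set. For an admissible pair, \eqref{E:SY} gives
\begin{equation}\label{E:band}
\bar R\ge m+2\abs Y^2_{\bar g}-2\,\overline{\dv}\,Y\qquad\text{in }\{\abs u\le8\de\}.
\end{equation}
Since $\abs{\bar Du}_{\bar g}<\e$, the level sets of $u$ are far apart in the metric $\bar g$. So we can apply Lemma~\ref{L:bubble} of the appendix, which produces separating spheres in wide bands.

\begin{lem}\label{L:U}
Let $(\de,\e)$ be admissible and $\abs c\le7\de$. Then there is a spherical domain $U_c\subset\Si$ such that
\begin{equation}
\{u\le c-\de\}\subset U_c\subset\{u<c+\de\},\qquad\pa U_c\subset\{\abs{u-c}<\de\}.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:bubble} with $d=f-c/\e$, and note that $\abs d\le L$ implies $\abs{u-c}<\de$.
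\end{proof}

\begin{lem}\label{L:alt}
Let $(\de,\e)$ be admissible and let $\Gamma$ be a surface subgroup. Then $\Gamma$ is carried by at least one of the sets $\{u>2\de\}$, $\{u<-2\de\}$, and by at most one of the sets $\{u>\de\}$, $\{u<-\de\}$.
\end{lem}

\begin{proof}
The second claim follows from (T1), since $\{u<-\de\}$ lies in $U_0$ and $\{u>\de\}$ lies outside $\bar U_0$.

To prove the first, let $V$ be the component of $\Si\setminus(\pa U_{3\de}\cup\pa U_{-3\de})$ which carries $\Gamma$. If $V$ lies outside $U_{3\de}$, then $u>2\de$ in $V$. If $V$ lies in $U_{-3\de}$, then $u<-2\de$ in $V$. Otherwise $\abs u<4\de$ in $V$, and we have to exclude this case.

Let $p:X\to\Si$ be the covering with fundamental group $\Gamma$. The natural homomorphism
\begin{equation}
\iota:H_2(X;\Z)\to H_2(\Gamma;\Z)\cong\Z
\end{equation}
vanishes on spheres. Since $\pi_1(V)$ injects into $\pi_1(\Si)$, there is a map from a closed surface to $V$ which induces an isomorphism onto a conjugate of $\Gamma$. A lift defines a class in $H_2(p^{-1}(V))$ on which $\iota$ is nonzero. Representing it by an embedded surface and selecting a component, we find a closed embedded oriented surface $T\subset p^{-1}(V)$ with $\iota[T]\ne0$.

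We may assume that $T$ separates $X$. If not, we replace $X$ by the infinite cyclic covering dual to $T$, replace $T$ by a lift, and compose $\iota$ with the projection.

Let $d_0$ be the signed $\bar g$-distance to $T$, and choose a smooth function $d$ with
\begin{equation}
\abs{\bar Dd}_{\bar g}\le1,\qquad\abs{d-\tfrac12d_0}<\tfrac12L.
\end{equation}
The set $\{\abs d\le L\}$ lies in the compact set $\{\abs{d_0}\le3L\}$, where $\abs u<4\de+3\e L<7\de$. Hence \eqref{E:band} holds there. Lemma~\ref{L:bubble} yields a spherical domain which agrees with $\{d_0<0\}$ outside a compact set. Thus $T$ is homologous to a union of spheres, contradicting $\iota[T]\ne0$.
\end{proof}

\begin{thm}\label{T:sign}
Whether $\{u>2\de\}$ carries $\Gamma$ does not depend on the admissible pair, and does not change along a continuous path of strict data.
\end{thm}

\begin{proof}
Suppose that $\{u>2\de\}$ carries $\Gamma$, and let $(\mathcal D',\de',\e')$ be close to $(\mathcal D,\de,\e)$. By Corollary~\ref{C:closed}
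\begin{equation}
\{u>2\de\}\subset\{u'>\de'\}.
\end{equation}
By Lemma~\ref{L:alt} the set $\{u'<-2\de'\}$ does not carry $\Gamma$, and therefore $\{u'>2\de'\}$ does. The same argument applies with the opposite sign. So the property is locally constant in $(\mathcal D,\de,\e)$.
\end{proof}

\begin{definition}
Strict data are \emph{positive} if $\{u>2\de\}$ carries every surface subgroup. Limits of positive data are \emph{weakly positive}.
\end{definition}

\begin{cor}\label{C:pos}
\begin{enumerate}
\item[(i)] For positive data and any admissible pair the set $\{u\le-\de\}$ is enclosed.
\item[(ii)] Strict data with $\tr k>0$ are positive. Data with $\mu\ge\abs J$ and $\tr k\ge0$ are weakly positive.
\item[(iii)] If $\Si$ is aspherical and $(g,k)$ is strict, then $(g,k)$ or $(g,-k)$ is positive.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Every surface subgroup is carried outside $\bar U_0$, hence none is carried by $U_0$.

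(ii) If $\tr k>0$, then $u>0$. If we replace $k$ by $k+\lambda g$, $\lambda>0$, then $J$ is unchanged and $\mu$ increases by $2\lambda\tr k+3\lambda^2$. This gives the second claim.

(iii) By (T3) a single component of $\Si\setminus\pa U_0$ carries all surface subgroups. If it lies outside $U_0$, then $\{u<-2\de\}$ carries none of them, and $(g,k)$ is positive. Otherwise $\{u>2\de\}$ carries none, and $(g,-k)$ is positive.
\end{proof}

In particular, if $\pi_1(\Si)$ contains a surface subgroup, no path of strict data leads from $\tr k>0$ to $\tr k<0$. This consequence is known from the index theoretic obstruction in \cite{Gl}. What we need in addition is the location of the set $\{u\le-\de\}$.

\section{Barriers for trapped surfaces}\label{S:5}

Let $S$ be a closed future trapped surface in $\Si$. For small $r>0$ the normal exponential map
\begin{equation}
E:\mathcal N_r\to\Si
\end{equation}
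is a local diffeomorphism on the bundle $\mathcal N_r$ of normal vectors of length less than $r$. We pull the data back to $\mathcal N_r$ and let $s$ be the signed distance from the zero section. It is defined up to a local choice of sign, so $ds^2$ and even functions of $s$ are globally defined. If $r$ is small, there is $a>0$ such that the level surfaces $S_s$ satisfy
\begin{equation}\label{E:tube}
\tr_{S_s}k+\abs{H_s}\le-2a,\qquad\abs s<r.
\end{equation}
Choose an even function $\eta\ge0$ with compact support in $(-r,r)$ and $\eta=1$ on $[-r/2,r/2]$. Define
\begin{equation}
Q=E_*\bigl(\eta(s)\,ds^2\bigr),\qquad k_\lambda=k-\lambda Q,\qquad\lambda\ge0.
\end{equation}
Here $E_*$ denotes the sum over all sheets, which is finite. Thus $Q$ is a smooth positive semidefinite tensor on $\Si$. This deformation is a smooth analogue, for trapped surfaces, of the kink transform along extremal surfaces in \cite{BCRS}.

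\begin{lem}\label{L:kink}
The data $(g,k_\lambda)$ satisfy $\mu_\lambda-\abs{J_\lambda}\ge\mu-\abs J$ for all $\lambda\ge0$.
\end{lem}

\begin{proof}
For a single sheet $Q_0=\eta\,ds^2$ we have
\begin{equation}
\tr k\tr Q_0-\langle k,Q_0\rangle=\eta\tr_{S_s}k,\qquad\dv Q_0-d\tr Q_0=\eta H_s\,ds.
\end{equation}
Moreover $(\tr Q)^2\ge\abs Q^2$, since $Q$ is positive semidefinite. Summing over the sheets we obtain
\begin{equation}
\mu_\lambda\ge\mu-\lambda\sum\eta\tr_{S_s}k,\qquad\abs{J_\lambda}\le\abs J+\lambda\sum\eta\abs{H_s},
\end{equation}
and the result follows from \eqref{E:tube}.
\end{proof}

\begin{lem}\label{L:reaper}
There is $\lambda>0$ such that, for every $\e>0$, the solution of \eqref{E:J} for the data $(g,k_\lambda)$ satisfies $u\le-a$ on $S$.
\end{lem}

\begin{proof}
On $\{\abs s<r/2\}\subset\mathcal N_r$ consider
\begin{equation}
\psi=-\frac r\pi\log\cos\frac{\pi s}r.
\end{equation}
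For this function $v=\cos(\pi s/r)$ and $v^3\psi''=\pi v/r$. All sheets contribute positive semidefinite terms to $Q$, hence $E^*k_\lambda\le E^*k-\lambda\,ds^2$ in this region. With $c=\max\abs k$ it follows that
\begin{equation}
\begin{aligned}
\Theta(\psi)&\le v^3\psi''+v\psi'H_s+\tr_{S_s}k+v^2(c-\lambda)\\
&\le\frac\pi rv-2a+v^2(c-\lambda)\le-a,
\end{aligned}
\end{equation}
provided $\lambda\ge c+\pi^2/(4ar^2)$.

Since $\psi$ tends to infinity at the boundary, $f\circ E-\psi$ attains its maximum at an interior point $y$. By \eqref{E:comp} we have $\e f(E(y))\le-a$. On the zero section $\psi=0$, and therefore
\begin{equation}
f\le f(E(y))-\psi(y)\le-a/\e\qquad\text{on }S.\qedhere
\end{equation}
\end{proof}

\begin{thm}\label{T:enc}
In weakly positive data every closed future trapped surface is enclosed.
\end{thm}

\begin{proof}
A trapped surface remains trapped under small changes of the data, so we may assume that the data are positive. By Lemma~\ref{L:kink} and Theorem~\ref{T:sign} all $(g,k_\lambda)$ are positive. Take $\lambda$ from Lemma~\ref{L:reaper} and a pair $(\de,\e)$ with $\de\le a$ which is admissible for $(g,k_\lambda)$. Then $S\subset\{u\le-\de\}$, and Corollary~\ref{C:pos}\,(i) applies.
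\end{proof}

\section{Outer trapped sets in open coverings}\label{S:6}

We shall have to deal with unions of trapped regions, whose boundaries are not smooth. Let $X$ be a non-compact covering of $\Si$.

\begin{definition}\label{D:outer}
A compact set $A\subset X$ is \emph{outer trapped} if there are constants $a,C>0$ with the following property. Every $x\in\pa A$ lies on the boundary of a smooth domain $\Omega\subset A$ whose outward normal $e$ and second fundamental form $B$ satisfy
\begin{equation}
\theta(e)\le-a,\qquad B\le Cg\qquad\text{at }x.
\end{equation}
\end{definition}

\begin{rem}\label{R:open}
This condition is stable under small changes of the data. Indeed, write $H=2C-\tr(Cg-B)$. Since $Cg-B$ is positive semidefinite, a small change of $g$ alters its trace only by a factor close to $1$ and by a small additive term, uniformly in $x$.
\end{rem}

In the next lemma we modify the data on $A$, as Andersson and Metzger \cite{AM} do behind a trapped boundary. The modified data need not satisfy an energy condition.

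\begin{lem}\label{L:outer}
Let $A$ be outer trapped. Then there are a compact set $K_0\supset A$, a tensor $\hat k$ which equals $k$ outside $K_0$, and constants $b,c>0$ independent of $\e$, such that every solution $\hat f$ of \eqref{E:J} on $X$ for the data $(g,\hat k)$ satisfies
\begin{equation}
\e\hat f\le-b+c\e\qquad\text{in }K_0.
\end{equation}
\end{lem}

\begin{proof}
Let $s=\dist(\cdot,A)$ and $b=a/4$.

(i) We claim that, for small $r>0$, at every $y$ with $0<s(y)<3r$ there is a smooth local function $\tilde s\ge s$ with $\tilde s(y)=s(y)$ and $\abs{D\tilde s}=1$ whose level surface satisfies
\begin{equation}\label{E:supp}
\theta(D\tilde s)\le-2b\qquad\text{at }y.
\end{equation}
Let $x\in\pa A$ be a point nearest to $y$, and let $\Omega$ be as in Definition~\ref{D:outer}. The shortest geodesic from $x$ to $y$ starts in the direction $e$ and has no focal point of $\pa\Omega$ before $y$. Shrink $\Omega$, keeping $x$ on the boundary, such that $B(x)$ increases by a small multiple of $g$. Then $\theta\le-3b$ at $x$, and there is no focal point up to and including $y$.

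The normal exponential map now defines $\tilde s$ along the geodesic. The derivative of $\Delta\tilde s$ along it is at most $-\Ric(D\tilde s,D\tilde s)$, and the derivative of $\tr k-k(D\tilde s,D\tilde s)$ is bounded. This proves \eqref{E:supp} if $r$ is small.

(ii) Choose a smooth nondecreasing function $w:[0,3r)\to[0,1)$ which vanishes near $0$ and satisfies
\begin{equation}
w(s)=1-\gamma(3r-s)^2,\qquad r\le s<3r,
\end{equation}
where $\gamma>0$ is small. Define $\psi$ by $\psi(0)=0$ and $\psi'=w(1-w^2)^{-1/2}$. Then $\psi$ is nondecreasing and tends to infinity as $s\to3r$. If $T$ is the level surface of $\tilde s$, we have for the data $(g,k)$
\begin{equation}
\Theta(\psi(\tilde s))=w'+w\,\theta(D\tilde s)+(1-w)\tr_Tk+(1-w^2)\,k(D\tilde s,D\tilde s).
\end{equation}
By \eqref{E:supp}, at $y$ this is at most $-b$ if $s(y)\ge r$ and $\gamma$ is small, and it is bounded from above if $s(y)\le r$.

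Let $K_0=\{s\le2r\}$, let $\zeta\ge0$ be a smooth function supported in $\{s<2r\}$ with $\zeta=1$ on $\{s\le r\}$, and put
\begin{equation}
\hat k=k-\Lambda\zeta g.
\end{equation}
This lowers $\Theta$ by at least $2\Lambda\zeta$. For large $\Lambda$ we therefore have, for the data $(g,\hat k)$,
\begin{equation}
\Theta(\psi(\tilde s))\le-b\quad\text{at }y,\qquad\Theta(0)\le-b\quad\text{in }A.
\end{equation}

(iii) The function $\hat f-\psi(s)$ attains its maximum over $\{s<3r\}$ at some point $y$. If $y\in A$, then $\psi(s)$ vanishes near $y$. If $y\notin A$, then $\hat f-\psi(\tilde s)$ also has a local maximum at $y$. In both cases $\e\hat f(y)\le-b$ by \eqref{E:comp}. The lemma follows with $c=\psi(2r)$.
\end{proof}

\begin{thm}\label{T:outer}
Let $\Si$ be aspherical and let $(g,k)$ be weakly positive. Then every outer trapped set $A$ in a non-compact covering $X$ lies in a finite union of disjoint balls. In particular, every loop in $A$ is contractible in $X$.
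\end{thm}

\begin{proof}
By Remark~\ref{R:open} we may assume that the data are positive. Take $K_0,\hat k,b,c$ from Lemma~\ref{L:outer}, and choose an admissible pair with $4\de+c\e<b$. Let $f$ be the solution on $\Si$, let $\hat f$ be the solution on $X$ given by Theorem~\ref{T:exist}, and put $\hat u=\e\hat f$. Then
\begin{equation}\label{E:K0}
\hat u<-4\de\qquad\text{in }K_0.
\end{equation}

By Corollary~\ref{C:pos}\,(i) and Remark~\ref{R:enc} the set $\{u\le-\de\}\subset\Si$ lies in finitely many disjoint closed balls. Their lifts form a locally finite disjoint family in $X$. Let $K\supset K_0$ be a compact set outside of which $\abs{\hat u-u}<\de$. Then
\begin{equation}
P=\{\hat u\le-2\de\}
\end{equation}
lies in the union of $K$ and the lifted balls. Let $X'$ be obtained from $X$ by deleting those lifted balls which do not meet $K$. Then $X'$ is open, contains $K$, and $P\cap X'$ is compact.

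On $X'$ consider $d=\hat f+3\de/\e$. The set $\{\abs d\le L\}$ is a closed subset of $P\cap X'$, hence compact. It lies in $\{-4\de<\hat u<-2\de\}$, so it is disjoint from $K_0$ by \eqref{E:K0}. There $\hat k=k$, and \eqref{E:band} holds for the metric $g+d\hat f^2$. Lemma~\ref{L:bubble} yields a spherical domain $U$ with
\begin{equation}
A\subset U\subset P\cap X'.
\end{equation}
By (T3), the complement in $X$ of the balls bounded by the components of $\pa U$ is connected. It does not meet $\pa U$ and is not precompact, hence it is disjoint from $U$.
\end{proof}

Outer trapped sets arise in spacetimes as follows.

\begin{lem}\label{L:future}
Let $\hat N$ be a globally hyperbolic spacetime satisfying the null energy condition, and let $X$ be a spacelike Cauchy hypersurface. Let $\mathcal T\subset I^-(X)$ be a closed future trapped surface, or the union of its images under an isometric circle action. Then $A=J^+(\mathcal T)\cap X$ is outer trapped.
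\end{lem}

\begin{proof}
$A$ is compact by global hyperbolicity. Let $x\in\pa A$, then $x\in J^+(\mathcal T)\setminus I^+(\mathcal T)$. Hence $x$ is the endpoint of a null geodesic which starts orthogonally at a point $p$ of one of the trapped surfaces $S\subset\mathcal T$ and has no focal point before $x$, cf.\ \cite[Chapter 10]{ON}. After normalizing the initial tangents, the null normal segments from $\mathcal T$ to $X$ form a compact family. So all constants below are uniform.

Near $p$ push $S$ into its own future by an amount proportional to the squared distance from $p$. This gives a surface $S'\subset J^+(S)$, tangent to $S$ at $p$, whose null second fundamental form $\chi$ at $p$ is larger by a small positive multiple of the metric. Its expansion at $p$ is still uniformly negative, and it has no focal point up to and including $x$.

The null normal geodesics of $S'$ thus generate a null hypersurface in $J^+(\mathcal T)$ which is smooth near $x$. The part of $X$ near $x$ on its future side is a smooth domain $\Omega\subset A$, and the generator at $x$ is a positive multiple of $\nu+e$. The Riccati equation bounds $\chi$ from above along the generator, and by the Raychaudhuri equation $\tr\chi$ does not increase. Up to a uniformly controlled positive factor, $\chi=k|_{\pa\Omega}+B$ at $x$. This gives both inequalities in Definition~\ref{D:outer}.
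\end{proof}

\section{Approximation by strict data}\label{S:7}

Vacuum data are not strict, so we have to perturb whole paths of data. We use the modified linearization of the constraint map due to Corvino and Huang \cite{CH}. The alternative in Lemma~\ref{L:HB} is a simple version, for closed manifolds, of the improvability results of Huang and Lee \cite{HL}.

For symmetric tensors $h,l$ let $\mu',J'$ be the derivatives of $\mu,J$ along $(g+th,k+tl)$ at $t=0$, and define
\begin{equation}
\mathcal P(h,l)=(p,q)=\bigl(\mu',\;J'_i-\tfrac12h_i^jJ_j\bigr).
\end{equation}
Since $\abs\beta_{g+th}=\abs{(1+th)^{-1/2}\beta}_g$ for any covector $\beta$, we have for $t\ge0$
\begin{equation}\label{E:improve}
\mu_t-\abs{J_t}_{g+th}\ge\mu-\abs J+t(p-\abs q)-O(t^2).
\end{equation}
We call $(h,l)$ an \emph{improvement} if $p>\abs q$ everywhere.

\begin{lem}\label{L:HB}
Suppose that $(g,k)$ satisfies the dominant energy condition and has no improvement. Then $\mu=\abs J$ everywhere, and there are a smooth function $n>0$ and a smooth vector field $Z$ with $\abs Z\le n$ such that $\mathcal P^*(n,Z)=0$. They satisfy
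\begin{equation}\label{E:KID}
2nk_{ij}+Z_{i;j}+Z_{j;i}=0,
\end{equation}
and the data contain no closed future or past trapped surface.
\end{lem}

\begin{proof}
The range of $\mathcal P$ is disjoint from the open convex cone $\{p>\abs q\}$ in $C^0(\Si,\R\oplus T^*\Si)$. By the Hahn--Banach theorem there is a nonzero vector valued measure $(n,Z)$ which annihilates the range and is nonnegative on the cone.

Testing with $(0,l)$ yields \eqref{E:KID} in the sense of distributions. Testing with $(h,0)$ expresses $n_{ij}-(\Delta n)g_{ij}$, and hence $n_{ij}$, linearly in terms of $n,Z,DZ$. By \eqref{E:KID} and the Ricci identities, the second derivatives of $Z$ are linear expressions in $n,Dn,Z$. Thus $\Xi=(n,Z,Dn,DZ)$ solves a linear system $D\Xi=\mathcal A\,\Xi$ with smooth coefficients. Consequently $\Xi$ is smooth and vanishes nowhere, and $n\ge\abs Z$.

At a zero of $n$ we would have $Dn=0$, and then also $Z=0$ and $DZ=0$ because $\abs Z\le n$. Hence $n>0$.

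Scaling the data shows that $\mathcal P(2g,k)=-2(\mu,J)$. Therefore
\begin{equation}
0=\int_\Si\bigl(n\mu+J(Z)\bigr)\ge\int_\Si n(\mu-\abs J),
\end{equation}
which implies $\mu=\abs J$. Finally, integrating the tangential trace of \eqref{E:KID} over a closed surface $S$ gives
\begin{equation}
\int_S\bigl(n\tr_Sk+H\langle Z,e\rangle\bigr)=0,
\end{equation}
while the integrand has a strict sign if $S$ is trapped.
\end{proof}

\begin{thm}\label{T:path}
Let $N$ satisfy Assumption~\ref{A:N}.
\begin{enumerate}
\item[(i)] If some Cauchy hypersurface has positive mean curvature, then the data on every spacelike Cauchy hypersurface are weakly positive.
\item[(ii)] If the Cauchy hypersurfaces are aspherical, then the same conclusion holds for at least one time orientation, or else $N$ contains no closed trapped surface.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Case 1: the data on some spacelike Cauchy hypersurface $\Si$ have no improvement.} By Lemma~\ref{L:HB} and Assumption~\ref{A:N}, $N$ is Ricci flat. Then $J=0$, so $(n,Z)$ is a Killing initial datum, and its Killing development
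\begin{equation}
N^*=\bigl(\R\times\Si,\;-n^2dt^2+g_{ij}(dx^i+Z^idt)(dx^j+Z^jdt)\bigr)
\end{equation}
is a vacuum spacetime which induces $(g,k)$ on the slices, see \cite{Mo,BC}. The slices are Cauchy hypersurfaces, and every point of $\{t=T\}$ has Lorentzian distance at least $\abs T\min n$ from $\{t=0\}$.

It follows that $N^*$ is the maximal development. Otherwise a timelike curve from $\Si$ to a point outside $N^*$ would cross slices with arbitrarily large $\abs T$, and that point would have infinite distance from the compact Cauchy hypersurface $\Si$. By \cite{CBG}, $N$ is an open subset of $N^*$.

Thus $N$ has a causal Killing field $\xi=\pa_t$ without zeros. For a closed spacelike submanifold with mean curvature vector $\vec H$ we have $\int\langle\vec H,\xi\rangle=0$, cf.\ \cite{MS}. So $N$ contains neither a closed trapped surface nor a closed spacelike hypersurface of positive mean curvature, and there is nothing to prove.

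\emph{Case 2: the data on all spacelike Cauchy hypersurfaces have improvements.} Fix such a hypersurface $\Si_0$, of positive mean curvature in (i), and an improvement $(h_0,l_0)$ of its data $\mathcal D_0$. By \eqref{E:improve} the data $\mathcal D_0+t(h_0,l_0)$ are strict for small $t>0$. By Corollary~\ref{C:pos} and Theorem~\ref{T:sign} they are positive, in (ii) after a suitable choice of the time orientation.

Let $\Si_1$ be any other spacelike Cauchy hypersurface. By \cite{BS} there are Cauchy temporal functions $\tau_0,\tau_1$ with $\Si_i=\{\tau_i=0\}$. The zero sets of $(1-\sigma)\tau_0+\sigma\tau_1$ form a smooth path of spacelike Cauchy hypersurfaces. Identifying them by the flow of a timelike vector field, we obtain a path of data $\mathcal D_\sigma$, $0\le\sigma\le1$.

An improvement of $\mathcal D_\sigma$ is also one for nearby parameters, and the improvements of given data form a convex set. A partition of unity on $[0,1]$ therefore yields a continuous family of improvements $(h_\sigma,l_\sigma)$ starting with $(h_0,l_0)$. By \eqref{E:improve} the path
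\begin{equation}
\sigma\mapsto\mathcal D_\sigma+t(h_\sigma,l_\sigma)
\end{equation}
consists of strict data for all small $t>0$. Its endpoint is positive by Theorem~\ref{T:sign}, and it converges to $\mathcal D_1$ as $t\to0$.
\end{proof}

\section{Trapped surfaces are enclosed by spheres and are excluded by a circle symmetry}\label{S:8}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T:B}]
The data are weakly positive, by Corollary~\ref{C:pos}\,(ii) resp.\ Theorem~\ref{T:path}\,(i). Apply Theorem~\ref{T:enc} and Remark~\ref{R:enc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Suppose first that the data are weakly positive, which is the case if $\tr k\ge0$, and assume that $S$ is a closed future trapped surface. By Theorem~\ref{T:enc} it lies in a ball.

Let $X$ be the covering which corresponds to the subgroup generated by the orbit map. By (T2) and (T4), $X$ is non-compact, the action lifts to $X$, and its orbits are not contractible in $X$. The surface $S$ lifts as well. With the notation of Section~\ref{S:5} for the lifted surface, put
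\begin{equation}
A=\bigcup_{\omega\in S^1}\omega\cdot E(\{\abs s\le r/2\}).
\end{equation}
Every boundary point of $A$ lies on an isometric image of $\{\abs s=r/2\}$. Hence $A$ is outer trapped, in view of \eqref{E:tube}. But $A$ contains an orbit, contradicting Theorem~\ref{T:outer}.

Now let $\tr k$ be arbitrary. If the data have no improvement, there are no trapped surfaces by Lemma~\ref{L:HB}. Otherwise they are a limit of strict data, and by Corollary~\ref{C:pos}\,(iii) one of $(g,\pm k)$ is weakly positive. The first part of the proof applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By Theorem~\ref{T:path} we may assume that the data on all spacelike Cauchy hypersurfaces are weakly positive. If $S$ lies in one of them, it is null-homotopic by Theorem~\ref{T:enc}.

Next, let the image of $\pi_1(S)$ have infinite index, and let $\hat N$ be the corresponding covering. Lift $S$ to $\hat N$, and let $X$ be the lift of a spacelike Cauchy hypersurface in the future of $S$. By Lemma~\ref{L:future} and Theorem~\ref{T:outer} the set $J^+(S)\cap X$ lies in a union of disjoint balls. The flow of a timelike vector field deforms $S$ into this set, so $S$ is null-homotopic.

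Finally, suppose that there is a circle action, and let $\hat N$ be the covering defined by the orbit map. Since $S$ is null-homotopic, it lifts to $\hat N$. Let $\mathcal T$ be the union of the images of the lift under the action, and let $X$ be the lift of a spacelike Cauchy hypersurface in the future of $\mathcal T$. Again $J^+(\mathcal T)\cap X$ lies in a union of disjoint balls. Hence the orbits in $\mathcal T$ are contractible, contradicting (T4).
\end{proof}

The manifolds of type $Y_-$ or $Y_0$ in \cite{Re} are those without a metric of positive scalar curvature. So the next result contains Conjecture~3 of that paper.

\begin{cor}\label{C:Re}
Let $(g,k)$ be vacuum data with $\tr k\ge0$ on a closed $3$-manifold $\Si$ which admits no metric of positive scalar curvature. Suppose that the data are invariant under the flow of a vector field without zeros. Then they contain no closed future trapped surface.

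If $\tr k>0$, then the maximal development contains no closed future trapped surface which lies in a spacelike Cauchy hypersurface or has a compact lift to a covering with non-compact Cauchy hypersurfaces.
\end{cor}

\begin{proof}
The closure of the flow in the compact symmetry group of the data is a torus. Approximating the generator by a rational element of the Lie algebra, we obtain a circle action without fixed points. Thus $\Si$ is a Seifert fibre space and has a geometric structure, see \cite[Theorem 5.3]{Sc}. The geometries $S^3$ and $S^2\times\R$ have positive scalar curvature, so $\Si$ is aspherical, and Theorem~\ref{T:A} applies.

The action extends to the maximal development \cite{CBG}. A surface has a compact lift as stated only if the image of its fundamental group has infinite index. Hence the second claim follows from Theorem~\ref{T:C}, applied to the orientation covering if necessary.
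\end{proof}

\section{Appendix: Wide bands are separated by spheres}\label{S:9}

The following lemma is a known consequence of Gromov's $\mu$-bubble method \cite{Gr}, in the weighted form of Chodosh and Li \cite{CL}. Related width estimates were applied to the Jang equation in \cite{SY2} and \cite{HKKZ}. We include the proof of the version which we need.

\begin{lem}\label{L:bubble}
Let $X$ be an oriented Riemannian $3$-manifold without boundary, $m>0$ and $L=2\pi/\sqrt m$. Let $d$ be a smooth function with $\abs{Dd}\le1$ such that $\{\abs d\le L\}$ is compact, and suppose that on this set
\begin{equation}\label{E:Y}
R\ge m+2\abs Y^2-2\dv Y
\end{equation}
for some vector field $Y$. Then there is a spherical domain $U$ with
\begin{equation}
\{d\le-L\}\subset U\subset\{d<L\},\qquad\pa U\subset\{\abs d<L\}.
\end{equation}
\end{lem}

\begin{proof}
Choose regular values $a\in(-L,-3L/4)$ and $b\in(3L/4,L)$ of $d$. The domain $U$ will contain $\{d\le a\}$ and be disjoint from $\{d\ge b\}$. A component of $\{a\le d\le b\}$ which does not meet both levels is put into $U$ if and only if it meets $\{d=a\}$.

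Let $M$ be a component which meets both levels. For $\varphi$ with compact support in $\{\abs d<L\}$, \eqref{E:Y} and integration by parts give
\begin{equation}
\int\bigl(2\abs{D\varphi}^2+R\varphi^2\bigr)\ge m\int\varphi^2.
\end{equation}
The first Dirichlet eigenfunction of $-2\Delta+R$ on a slightly larger domain is therefore a function $\varphi>0$ on $M$ with
\begin{equation}\label{E:phi}
R-2\varphi^{-1}\Delta\varphi\ge m.
\end{equation}
Define
\begin{equation}
h=\sqrt m\,\cot\frac{\pi(d-a)}{b-a}.
\end{equation}
Since $b-a>3\pi/\sqrt m$, we have
\begin{equation}\label{E:h}
m+h^2-2\abs{Dh}>0.
\end{equation}

Let $\Omega_0=M\cap\{d<c\}$ for a regular value $c\in(a,b)$. The function $h$ tends to $+\infty$ at $\{d=a\}$ and to $-\infty$ at $\{d=b\}$. Hence, by \cite[Section 3]{CL}, the functional
\begin{equation}
\int_{\pa\Omega}\varphi-\int_M(\chi_\Omega-\chi_{\Omega_0})h\varphi
\end{equation}
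has a minimizer among the sets $\Omega$ which agree with $\Omega_0$ near $\pa M$, and its boundary in the interior of $M$ is a smooth closed embedded surface.

Let $T$ be a component of this surface, with outward normal $e$, second fundamental form $B$ and Gau{\ss} curvature $K$, and put $\beta=D_e\log\varphi$. The first variation yields $H+\beta=h$, and the second
\begin{equation}
\int_T\varphi\Bigl\{\abs{D^T\psi}^2-\bigl(\abs B^2+\Ric(e,e)-D^2\log\varphi\,(e,e)+D_eh\bigr)\psi^2\Bigr\}\ge0
\end{equation}
for all $\psi$. We insert $\psi=\varphi^{-1/2}$ and use
\begin{equation}
\begin{aligned}
\abs B^2+\Ric(e,e)&=\tfrac12(R+\abs B^2+H^2)-K,\\
D^2\log\varphi\,(e,e)&=\varphi^{-1}\Delta\varphi-\varphi^{-1}\Delta_T\varphi-H\beta-\beta^2.
\end{aligned}
\end{equation}
The terms with tangential derivatives of $\varphi$ add up to $-\frac34\int_T\abs{D^T\log\varphi}^2$, and $\frac12H^2+H\beta+\beta^2\ge\frac12h^2$. In view of \eqref{E:phi} and \eqref{E:h} we conclude
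\begin{equation}
\int_TK\ge\tfrac12\int_T\bigl(m+h^2-2\abs{Dh}\bigr)>0.
\end{equation}
As $T$ is orientable, it is a sphere. We put $U\cap M=\Omega$.
\end{proof}

\end{document}
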